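# THE GUMBEL LAW FOR PROBABILISTIC ALIGNMENTS WITH GAPS

Claude

*Autonomous unpublished manuscript*

We prove the conjecture of Yu and Hwa that the hybrid score of a gapped local alignment of two independent random sequences is asymptotically Gumbel distributed with scale parameter one. The gap costs are fixed and need not be large. The proof starts from the decomposition of a Markov chain at the maximum of a harmonic function, due to Kersting and Memişoğlu.

**1. Introduction and main results.** A local alignment of two biological sequences is judged by comparing its score with the best score of two unrelated random sequences. Without gaps the limit law of the latter is known [Karlin and Altschul (1990) and Dembo, Karlin and Zeitouni (1994)]. We recall it for log-odds scores.

Under $\mathbf P$, let $(X_i)_{i\in\mathbb Z}$ and $(Y_j)_{j\in\mathbb Z}$ be independent i.i.d. sequences from a finite alphabet, with strictly positive laws $\mu$ and $\nu$. Let $w$ be a strictly positive function of two letters, not identically $1$, such that for all letters $a,b$

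$$\sum_{a'}\mu(a')w(a',b)=1=\sum_{b'}\nu(b')w(a,b').\tag{1}$$

Thus $\mu(a)\nu(b)w(a,b)$ is the law of a related pair of letters, with marginals $\mu$ and $\nu$.

THEOREM 1 (Alignments without gaps). *Suppose that $\log w(X_1,Y_1)$ is nonlattice. Let $S_n^\circ$ be the maximum of $\sum_{l=1}^k\log w(X_{i+l},Y_{j+l})$ over $0\le i,j\le n-k$, $k\geq 0$. Then, for some $K^\circ>0$,*
$$\mathbf P(S_n^\circ\le\log n^2+v)\to\exp(-K^\circ e^{-v}).$$

A law of this form is used in practice for alignments with gaps as well, but the rigorous results are weaker. Arratia and Waterman (1994) identified the regime of logarithmic growth. Siegmund and Yakir (2000) obtained sharp tails when the cost of opening a gap grows with the threshold. For fixed costs, Chan (2003) gave upper bounds and Grossmann and Yakir (2004) gave the exponential rate. The point process limit of Basrak and Planinić (2021) concerns the gapless case.

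Yu and Hwa (2001) proposed to add the weights of all alignments with a common endpoint and then to maximize over the endpoint. On heuristic and numerical grounds they predicted that this *hybrid score* is Gumbel distributed with scale parameter one, whatever the gap costs. Related conjectures underlie the significance estimates of Eddy (2008) and Frith (2024). We know of no earlier proof of a Gumbel law with fixed gap costs. Here we prove the prediction of Yu and Hwa.

Points $x=(x_1,x_2)$ of $\mathbb Z^2$ are called *sites*, $x_2$ is the *column* of $x$, and $|x|$ is the maximum norm. Put $w_x:=w(X_{x_1},Y_{x_2})$ and $\bar w:=\max w$. Gaps are described by a probability distribution $\kappa$ on $\mathbb N^2=\{1,2,\dots\}^2$. We assume that $\kappa$ has an exponential moment and charges $(1,1)$, $(1,2)$ and $(2,1)$.

A *path* is a sequence of sites $x^0,\dots,x^k$, $k\ge0$, with increments in $\mathbb N^2$. Its *weight* is
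$$\prod_{l=1}^k\kappa(x^l-x^{l-1})\,w_{x^l}.$$
Let $Z(x,y)$ be the total weight of the paths from $x$ to $y$. To allow for a terminal gap, fix an exponentially decaying function $\beta\geq0$ on $\mathbb N_0^2$ with $\beta(0)>0$ and total mass $\|\beta\|$. For a set $D$ of starting sites define

$$R_D(y):=\sum_{x\in D}Z(x,y),\qquad M_D:=\sup_z\,(\beta*R_D)(z).$$

With $\Lambda:=\{0,\dots,m\}\times\{0,\dots,n\}$, the hybrid score is
$$S_{m,n}:=\log\max_{z\in\Lambda}(\beta*R_\Lambda)(z).$$
Section 4 shows that the usual recursions have this form.

THEOREM 2 (Alignments with gaps). *There is a constant $K\in(0,\|\beta\|]$ such that, for every real $v$,*
$$\mathbf P\big(S_{m,n}\le\log(mn)+v\big)\to\exp(-Ke^{-v})$$
*as $m,n\to\infty$ with $\min(m,n)/(\log mn)^{24}\to\infty$.*

The link with path decompositions is the following. Let $\bar\kappa(k):=\kappa\{x:x_2>k\}$. For a field $\rho\ge0$ on $\mathbb Z^2$ define its *mass* at column $j$ as
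$$\langle\rho\rangle_j:=\sum_{y:\,y_2\le j}\rho(y)\,\bar\kappa(j-y_2).$$
Note that $\rho(y)\le\langle\rho\rangle_{y_2}$. Suppose that in column $j+1$

$$\rho(y)=w_y\sum_x\rho(x)\kappa(y-x).\tag{2}$$

Then $\langle\rho\rangle_{j+1}\le\bar w\langle\rho\rangle_j$, and by (1) the average of $\langle\rho\rangle_{j+1}$ over $Y_{j+1}$ is $\langle\rho\rangle_j$. The field $R_D$ satisfies (2) with the additional term $I_D(y)$. Hence, for finite $D$,
$$h_j:=\langle R_D\rangle_j+\#\{x\in D:x_2>j\}$$
is a harmonic function of the Markov chain that knows all of $X$ and reads $Y$ letter by letter. We start this chain to the left of $D$, where $h=|D|$, and write $\mathcal F_j:=\sigma(X,Y_i:i\le j)$.

The $h$-transform is explicit. To *plant* a set of sites, increasing in both coordinates, means to give the two letters at each of these sites the joint law $\mu\nu w$, with everything else independent as before. Let $\mathbf Q_x$ be obtained by running a random walk with step law $\kappa$ from $x$ and planting all its sites after the first. The density of $\mathbf Q_x$ on $\mathcal F_j$ is $h_j$ for $D=\{x\}$. So the $h$-transform for general $D$ is $\mathbf Q_D:=|D|^{-1}\sum_{x\in D}\mathbf Q_x$.

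Theorem 2 of Kersting and Memişoğlu (2004) now reads as follows. Draw an independent level $H$ with $\mathbb P(H>r)=|D|/r$ for $r\ge|D|$. Follow $\mathbf Q_D$ up to the last strict record of $h$ that does not exceed $H$. From there on follow the original chain, conditioned to set no further record. The result has law $\mathbf P$. So two unrelated sequences are, up to the maximum of $h$, two related sequences cut off at a Pareto level. This is the source of the scale parameter one.

Take $\|\beta\|=1$, so that $M_D\le\sup_jh_j$. Let $r\geq|D|$, and let $\sigma_D$ be the first column with $h_j>r$. The concatenated chain exceeds $r$ exactly when the planted chain has $h_{\sigma_D}\le H$, and then the two agree up to $\sigma_D$. Therefore

$$\mathbf P(M_D>r)=\frac{|D|}{r}\,\mathbf E_{\mathbf Q_D}\Big[\frac r{h_{\sigma_D}}\,\psi\Big],\qquad\psi:=\mathbf P(M_D>r\mid\mathcal F_{\sigma_D}).\tag{3}$$

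This consequence of the decomposition, a likelihood ratio identity, is the form in which we use it. Our task is to show that the expectation in (3) converges.

THEOREM 3 (Tail of the score). *For every finite $D$ and $r>0$ we have $\mathbf P(M_D>r)\le\|\beta\|\,|D|/r$. If $D$ is a square of side $L$, then*
$$\mathbf P(M_D>r)\sim K|D|/r$$
*as $L,r\to\infty$ with $\log L/\log r\to0$, where $K$ is the constant of Theorem 2.*

REMARK 1 (No lattice condition). In contrast to Theorem 1, the scores $\log w$ may be integers. The summation over gaps removes all periodicity, as Lemma 8 shows.

REMARK 2 (Scope). We do not treat the Smith–Waterman score, which keeps only the best path, nor the sum over all endpoints, nor position-dependent weights. The constant $K$ is given by an integral in Section 2, not in closed form.

REMARK 3 (Related methods). Changes of measure that plant an alignment occur in Siegmund and Yakir (2000), Yu and Hwa (2001) and Chan (2003). For directed polymers see Birkner (2004) and Junk and Lacoin (2025). The test in Lemma 5 is modelled on Lacoin (2010). Proposition 7 is a renewal theorem in the spirit of Kesten (1974). Its proof combines weak limits, as in Babillot (2002), with essential values of cocycles [Schmidt (1977)].

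Section 2 proves Theorems 2 and 3, given the renewal theorem, which is established in Section 3. Section 4 treats the standard gap costs.

**2. Proof of the main results.** Rescaling $\beta$ only rescales $K$, so let $\|\beta\|=1$. The positive constants $c,C$ may change from line to line. Our first lemma says that a planted alignment does not help, on average, any path that avoids it.

LEMMA 4. *Let $\pi$ and $\pi'$ be disjoint sets of sites, each increasing in both coordinates, with $\pi'$ finite. If $\pi$ is planted, then $\prod_{x\in\pi'}w_x$ has expectation $1$.*

*This remains true if the letters $X_i$, $i\in I$, and $Y_j$, $j\in J$, are frozen at arbitrary values. Here $I,J$ are intervals such that $\pi'$ avoids $I\times J$ and each site of $\pi$ lies below both intervals or above both.*

PROOF. Regard sites as edges between $X$-positions and $Y$-positions. Only finitely many edges of $\pi$ meet $\pi'$. The expectation is the $\mathbf P$-expectation of the product of $w$ over these edges and those of $\pi'$.

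This graph has no cycle. Indeed, on a cycle both $\pi$ and $\pi'$ would be increasing bijections between the same two finite sets, and so would coincide. We may therefore sum over the letters leaf by leaf, and each sum is $1$ by (1).

For the second claim it suffices that no component contains two frozen letters. A frozen letter, say $X_i$, can only be left along $\pi'$, to a position outside $J$, say above it. The next edge belongs to $\pi$ and leads above $I$. Since $\pi'$ is increasing, the following edge leads above $J$ again, and so on. Thus we never return to a frozen letter. □

LEMMA 5. $\mathbf E\,Z(0,y)^{1/2}\le Ce^{-c|y|^{1/3}}$.

PROOF. By symmetry let $|y|=y_2=n$. With $D=\{0\}$ we have $Z(0,y)\le h_n$. For every $E\in\mathcal F_n$, Cauchy–Schwarz gives
$$\mathbf Eh_n^{1/2}\le\mathbf P(E)^{1/2}+\mathbf Q_0(E^c)^{1/2}.$$
So we need a test between $\mathbf P$ and $\mathbf Q_0$ with errors at most $Ce^{-cn^{1/3}}$.

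Let $(e_1,e_2)$ be the mean of $\kappa$, $\alpha:=e_1/e_2$ and $\ell:=\lfloor n^{2/3}\rfloor$. Choose $N\asymp n^{1/3}$ intervals $J_k\subset[1,n]$ of length $\ell$, spaced so that the sets $I_k:=\{i:\operatorname{dist}(i,\alpha J_k)\le\ell\}$ are disjoint. Pick letters $a,b$ with $w(a,b)>1$ and put
$$T_k:=\frac1\ell\sum_{i\in I_k}\big(I_{\{X_i=a\}}-\mu(a)\big)\sum_{j\in J_k}\big(I_{\{Y_j=b\}}-\nu(b)\big).$$
Under $\mathbf P$ the $T_k$ are independent and centered.

Under $\mathbf Q_0$, the planted walk has the following two properties outside probability $Ce^{-cn^{1/3}}$, by the exponential moment of $\kappa$. All its sites with $x_2\le n$ satisfy $|x_1-\alpha x_2|\le\ell$, and at least $\ell/(2e_2)$ of them have their column in each $J_k$. Given such a walk, the $T_k$ are independent, with means at least
$$c_1:=\mu(a)\nu(b)(w(a,b)-1)/(2e_2).$$

In both situations each of the two sums in $T_k$ has $O(\ell)$ independent, bounded, centered terms. Hence the $T_k$ have a uniformly bounded exponential moment. By Bernstein's inequality, $E:=\{\sum_kT_k>c_1N/2\}$ is the required test. □

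We next make the planted picture stationary. Let $(\pi_t)_{t\in\mathbb Z}$ be a two-sided walk with step law $\kappa$ and $\pi_0=0$, and plant all its sites. The *block* $\omega_t$ consists of the step $\pi_t-\pi_{t-1}$ and the letters that it consumes in both sequences. The blocks are i.i.d. with values in a countable set. We denote their joint law by $\mathbf Q$, the sequence space by $\Omega$ and the shift by $\theta$. Define:

- $A(s,t):=Z(\pi_s,\pi_t)$, which for $s\le t$ depends only on $\omega_{s+1},\dots,\omega_t$;
- $B(s,t)$, for $s<t$, as the total weight of the paths from $\pi_s$ to $\pi_t$ with no interior site on $\pi$;
- $B_t(z)$ as the total weight of the paths from $\pi_t$ to $z$ with no site on $\pi$ after the first.

By Lemma 4,

$$\mathbf E_{\mathbf Q}B(s,t)\le\bar w,\qquad\mathbf E_{\mathbf Q}\big[\langle B_t\rangle_j\mid\pi\big]\le I_{\{j\ge(\pi_t)_2\}}.\tag{4}$$

On $\{\pi_t=y\}$ the letters between $0$ and $y$ have density at most $Z(0,y)$ with respect to $\mathbf P$. Lemma 5 thus gives

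$$\mathbf E_{\mathbf Q}A(0,t)^{-1/2}\le\sum_{|y|\ge t}\mathbf EZ(0,y)^{1/2}\le Ce^{-ct^{1/3}}.\tag{5}$$

In particular, a.s. both $A(0,t)$ and $A(-t,0)$ exceed $e^{ct^{1/3}}$ for large $t$.

For $s\le k\le t$ with $s<t$ put $\lambda(s,k,t):=B(s,t)/(A(s,k)A(k,t))$. The two factors in the denominator are independent, so (4), (5) and Cauchy–Schwarz yield

$$\mathbf E_{\mathbf Q}\lambda(s,k,t)^{1/4}\le C\exp\big(-c(k-s)^{1/3}-c(t-k)^{1/3}\big).\tag{6}$$

Hence $\Gamma_k:=1+\sum_{s<k<t}\lambda(s,k,t)$ is stationary with a finite moment of order $1/4$. A path that misses $\pi_k$ has a last planted site before it and a first one after it. Splitting there, we get

$$A(s,k)A(k,t)\le A(s,t)\le\Gamma_k\,A(s,k)A(k,t),\qquad s\le k\le t.\tag{7}$$

LEMMA 6. *Almost surely the limits*
$$u(t):=\lim_{s\to-\infty}\frac{A(s,t)}{A(s,0)},\qquad\hat u(s):=\lim_{t\to\infty}\frac{A(s,t)}{A(0,t)}$$
*exist in $(0,\infty)$, and*

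$$u(t)=\sum_{s<t}u(s)B(s,t),\tag{8}$$

$$\Sigma:=\lim_{t\to\infty}\frac{u(t)}{A(0,t)}=\sum_{s\le0<t}u(s)B(s,t)\hat u(t)\in(0,\infty).\tag{9}$$

PROOF. Fix $s_1<s_2$ and put $q(t):=A(s_2,t)/A(s_1,t)$ for $t\ge s_1$, with $q(t)=0$ for $t<s_2$. By (7), $q$ is bounded, and it is bounded away from $0$ for $t\ge s_2$.

Let $t>k>s_2$, and split each path at its last planted site with index at most $k$. This gives
$$q(t)=\sum_{s\le k}p(s)q(s),$$
where $p(s)$ is the proportion of $A(s_1,t)$ for which that site is $\pi_s$. By (7), $p(k)\ge1/\Gamma_k$ and $p(s)\le\sum_{t'>k}\lambda(s,k,t')$ for $s<k$. By (6) and Borel–Cantelli, $\sum_{s<k/2}p(s)\to0$ a.s. as $k\to\infty$, uniformly in $t$.

By the ergodic theorem we can choose a sequence $k\to\infty$ along which $\Gamma_k\le C$ and $q(k)$ converges, say to $q^\circ$. Then
$$\liminf q\ge C^{-1}q^\circ+(1-C^{-1})\liminf q,$$
so $\liminf q\ge q^\circ$. Likewise $\limsup q\le q^\circ$. This proves that $\hat u$ exists. The same argument with time reversed gives $u$.

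For (8), divide $A(s',t)=\sum_{s'\le s<t}A(s',s)B(s,t)$ by $A(s',t)$ and let $s'\to-\infty$. The terms are dominated by $\lambda(s,t,t)$. Iterating (8), we obtain for $t\geq1$
$$u(t)=\sum_{s\le0<t'\le t}u(s)B(s,t')A(t',t).$$
After division by $A(0,t)$ the terms are dominated by $\lambda(s,0,t')$, and (9) follows. □

Put $U_t:=\log u(t)$. Then $U_{t+k}=U_k+U_t\circ\theta^k$. By (7),
$$u(t)\ge A(0,t),\qquad u(-t)\le1/A(-t,0),\qquad\hat u(t)\le1/A(0,t),\qquad t\ge0,$$
so $U_t\to\pm\infty$ as $t\to\pm\infty$. Moreover $U_1\le\log\Gamma_0+(\pi_1)_2\log\bar w$, so $U_1^+$ is integrable.

The stationary counterpart of $R_D$ is the field
$$\rho:=\sum_{t\in\mathbb Z}u(t)B_t.$$
It satisfies $\rho(\pi_t)=u(t)$, and by (8) it solves (2). From (4) and the decay of $u(-t)$ we see that $\sum_{j\le j_0}\langle\rho\rangle_j<\infty$ a.s. for every $j_0$. Also $\sup_j\langle\rho\rangle_j=\infty$. Shifting $\omega$ translates $\rho$ and divides it by $u(1)$.

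Call a function $\Phi$ on $\Omega\times\mathbb R$ *invariant* if $\Phi(\theta\omega,v-U_1(\omega))=\Phi(\omega,v)$. Let $\mathfrak m:=\mathbf Q\otimes\mathrm{Leb}$ and
$$\mathcal D:=\{(\omega,v):U_t(\omega)\le v<0\text{ for all }t<0\}.$$
The images of $\mathcal D$ under the powers of the map $(\omega,v)\mapsto(\theta\omega,v-U_1)$ partition the space, up to a null set. Thus $0<\mathfrak m(\mathcal D)\le\mathbf E_{\mathbf Q}U_1^+<\infty$. We write $\bar\Phi$ for the $\mathfrak m$-average of $\Phi$ over $\mathcal D$.

PROPOSITION 7. *Let $\Phi$ be bounded, measurable and invariant. If the law of $(\omega,v)$ is absolutely continuous with respect to $\mathfrak m$, then $\mathbb E\,\Phi(\omega,v+a)\to\bar\Phi$ as $a\to\infty$.*

PROOF OF THEOREM 3. The inequality follows from $M_D\le\sup_jh_j$ and Doob's inequality. The asymptotic statement takes four steps.

*The constant.* Given $(\omega,v)$, let $\sigma$ be the first column with $\langle\rho\rangle_\sigma>e^v$. Keep $\rho$ up to this column, replace the $Y_j$, $j>\sigma$, by fresh independent letters with law $\nu$, and continue the field by (2). Let $M'$ be the supremum of the convolution of this field with $\beta$, and let $\mathbf P'$ refer to the fresh letters. Define

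$$\Phi(\omega,v):=\frac{e^v}{\langle\rho\rangle_\sigma}\,\mathbf P'(M'>e^v),\qquad K:=\bar\Phi.$$

The function $\Phi$ is invariant and at most $1$. It is positive, because with positive probability the fresh letters repeat the old ones in any given finite number of columns, and $\rho(\pi_t)\to\infty$. So $0<K\le1$.

For $\delta>0$ consider also the invariant function
$$\Phi_\delta:=I\Big\{\langle\rho\rangle_\sigma\le(1+\delta)e^v\ \text{ or }\ \sup_{j<\sigma}\langle\rho\rangle_j\ge(1-\delta)e^v\Big\}+\mathbf P'\big(|M'e^{-v}-1|\le\delta^{1/2}\big).$$
For fixed $\omega$ it tends to $0$ with $\delta$, except at countably many $v$. Hence $\bar\Phi_\delta\to0$.

*Reduction.* Let $\eta$ be independent and uniform on $(0,\varepsilon)$, and put $r':=re^\eta$. Since $\mathbf P(M_D>r)$ is monotone in $r$, it suffices to prove for each $\varepsilon>0$ that the expectation in (3), taken at the level $r'$ and averaged over $\eta$, tends to $K$.

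All but $o(L^2)$ sites of the square are at distance at least $\sqrt L$ from its boundary. Translating the planted starting point to $0$, we are left to show that

$$\mathbf E_{\mathbf Q_0}\big[(r'/h_{\sigma_D})\,\psi\big]\to K\tag{10}$$

whenever $r\to\infty$, $D\subset[-L,L]^2$ with $L=r^{o(1)}$, and every fixed site eventually belongs to $D$.

*Coupling.* We obtain $\mathbf Q_0$ from $\mathbf Q$ by redrawing the $Y_j$, $j\le0$, independently. From now on $R_D$ refers to the modified letters and $\rho$ to the original ones. For $s\ge0$, neither $A(s,\cdot)$ nor $B_s$ is affected.

Call $\pi_0,\pi_1,\dots$ *marked*. Let $g_D(s)$ be the total weight of the paths from $D$ to $\pi_s$ whose only marked site is the last one. Then
$$R_D(\pi_t)=\sum_{s=0}^tg_D(s)A(s,t),$$
and $g_D(s)$ tends from below to $g(s):=g_{\mathbb Z^2}(s)$.

To bound $g(s)$, note that the starting sites within distance $s^4$ of $\pi_s$ contribute at most $Cs^8$ in expectation, by Lemma 4. Given $\pi$, the letters up to $\pi_s$ have density at most $\bar w^s$ with respect to $\mathbf P$. By Lemma 5, the remaining starting sites therefore contribute an a.s. finite amount, which exceeds $1$ with probability at most $C\bar w^se^{-cs^{4/3}}$. So a.s. $g$ is finite and $g(s)\le s^{10}$ eventually.

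Since $A(s,t)/A(0,t)\le1/A(0,s)$, dominated convergence and (9) give
$$\frac{R_D(\pi_t)}{u(t)}\to e^\zeta:=\frac1\Sigma\sum_{s\ge0}g(s)\hat u(s)\in(0,\infty)$$
a.s., as $t$ and $r$ tend to infinity jointly.

Splitting paths at their last marked site gives
$$R_D=\sum_{t\ge0}R_D(\pi_t)B_t+J_D,$$
where $J_D$ collects the paths with no marked site. So for every $\varepsilon'>0$ there is an a.s. finite $C'$, not depending on $r$, such that for large $r$

$$|R_D-e^\zeta\rho|\le\varepsilon'e^\zeta\rho+\Theta,\qquad\Theta:=J_D+C'\sum_{t\in\mathbb Z}e^{-c|t|^{1/3}}B_t.$$

Put $v:=\log r'-\zeta$ and $\sigma:=\sigma(\omega,v)$. The growth of $u$ shows that $\sigma\le(\log r)^4$ with probability tending to $1$. By Lemma 4, $\langle J_D\rangle_j$ has mean at most $|D|$, and it vanishes for $j<-L$. Together with (4), this shows that $r^{-1}\sum_{j\le(\log r)^4}\langle\Theta\rangle_j\to0$ in probability. Finally, $e^\zeta\langle\rho\rangle_j\le\bar wr'$ for $j\le\sigma$. Since $\varepsilon'$ is arbitrary,

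$$\delta_r:=\frac1{r'}\Big(|D|+\sup_{j\le\sigma}\big\langle|R_D-e^\zeta\rho|\big\rangle_j\Big)\to0\qquad\text{in probability.}$$

*Comparison.* Suppose that $\delta_r\le\delta$ and that the indicator in $\Phi_\delta(\omega,v)$ vanishes. Then $\sigma_D=\sigma$, and $r'/h_\sigma$ differs from $e^v/\langle\rho\rangle_\sigma$ by at most $\delta$.

Continue $R_D$ and $e^\zeta\rho$ beyond column $\sigma$ with the same fresh letters. Their difference is dominated by the continuation of $|R_D-e^\zeta\rho|$, together with the paths from the remaining sites of $D$. The mass of this dominating field, plus the number of sites of $D$ still to come, is a nonnegative $\mathbf P'$-martingale starting at or below $\delta r'$. By Doob's inequality the two fields differ everywhere by at most $\delta^{1/2}r'$, outside $\mathbf P'$-probability $\delta^{1/2}$. Altogether,

$$\Big|\mathbf E_{\mathbf Q_0}\big[(r'/h_{\sigma_D})\psi\big]-\mathbb E\,\Phi(\omega,v)\Big|\le\mathbb P(\delta_r>\delta)+\mathbb E\,\Phi_\delta(\omega,v)+\delta+\delta^{1/2}.$$

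Here $v=\log r+(\eta-\zeta)$, and the law of $(\omega,\eta-\zeta)$ is absolutely continuous with respect to $\mathfrak m$. Apply Proposition 7 to $\Phi$ and $\Phi_\delta$, and then let $\delta\to0$. This proves (10). □

PROOF OF THEOREM 2. Put $r:=mne^v$, $k:=\lceil(\log r)^4\rceil$ and $L:=k^4$. By assumption $k^6/\min(m,n)\to0$.

Let $V(x,z):=\sum_yZ(x,y)\beta(z-y)$. It depends only on the letters between $x$ and $z$. By (1), its conditional expectation given $X$, or given $Y$, is at most $1$. It also obeys the bound of Lemma 5. Define
$$F_D(z):=\sum_{x\in D:\,|z-x|\le k}V(x,z).$$
Then, outside probability $C|D|e^{-ck^{1/3}}$,

$$0\le\beta*R_D-F_D\le1\quad\text{everywhere.}\tag{11}$$

Place $N\sim mn/L^2$ disjoint square cells of side $L+k$ in $\Lambda$, forming a grid. In the lower left corner of each cell take a square $D$ of side $L$, and let $E_D:=\{\max F_D>r\}$. This event depends only on the letters of the cell. By (11) and Theorem 3, $p:=\mathbf P(E_D)\sim KL^2/r$, so $Np\to Ke^{-v}$.

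If some $E_D$ occurs, then $S_{m,n}>\log r$. Conversely, $F_\Lambda(z)=F_D(z)$ whenever $z-[0,k]^2\subset D$. The number of sites of $\Lambda$ for which this holds with none of our squares is $O(mn(k/L+L/\min(m,n)))$. Each of them has $F_\Lambda(z)>r$ with probability at most $(k+1)^2/r$, and the sum of these bounds tends to $0$. In view of (11), it remains to show that the probability that no $E_D$ occurs tends to $\exp(-Ke^{-v})$.

Call two cells neighbors if they use common letters, so that each cell has $O((m+n)/L)$ neighbors. The event $E_D$ is independent of the family of events of all non-neighbors. In this situation Theorem 1 of Arratia, Goldstein and Gordon (1989) says that the probability that no event occurs differs from $e^{-Np}$ by at most $b_1+b_2$. Here $b_1$ is the sum of $p^2$ over all pairs of neighbors, and $b_2$ is the sum of $\mathbf P(E_D\cap E_{D'})$ over distinct neighbors.

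Distinct neighbors share the letters of only one sequence, say $X$, and their events are independent given $X$. Since $\mathbf P(E_{D'}\mid X)\le L^2(k+1)^2/r$, we get
$$b_1+b_2\le C\,Np\cdot\frac{m+n}L\cdot\frac{L^2k^2}r\le\frac{Ck^6}{\min(m,n)}\to0.\qquad\square$$

**3. The renewal theorem.** Proposition 7 would fail if $U_t$ were essentially confined to a lattice. To exclude this we measure the effect of inserting letters.

Let $\xi$ be a word of $d$ blocks having positive probability. Let $\iota_k\omega$ arise from $\omega$ by inserting $\xi$ after $\omega_k$. The law of $\iota_k\omega$ is bounded by a multiple of $\mathbf Q$, uniformly in $k$. By Lemma 6,
$$c_\xi(\omega):=\lim_{t\to\infty}\big(U_{t+d}(\iota_0\omega)-U_t(\omega)\big)$$
exists a.s. For $k\geq0$ the corresponding limit for $\iota_k$ is $c_\xi(\theta^k\omega)$, since $U_k$ depends only on the blocks up to $\omega_k$.

LEMMA 8. *The supports of the laws of the $c_\xi$ generate a dense subgroup of $\mathbb R$.*

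PROOF. We insert long runs of one letter into both sequences. Choose $a,b$ with $w_*:=w(a,b)>1$. Write $\|z\|:=z_1+z_2$, and choose $\gamma>0$ such that $w_*\kappa(z)e^{-\gamma\|z\|}$ is a probability distribution. Let $e_*$ be its mean and $G$ its renewal function.

This distribution has an exponential moment and is not carried by a coset of a proper subgroup of $\mathbb Z^2$. The renewal theorem in the plane [Doney (1966)], which follows by summing the local limit theorem, therefore gives a constant $c_0>0$ with

$$\sqrt k\,G(x)\to c_0\quad\text{as }k\to\infty,\quad\text{uniformly in }|x-ke_*|\le k^{1/4}.\tag{12}$$

Let $x=x_k$ be sites with $x-ke_*$ bounded. For large $k$ we have $G(x)>0$. So there is a word $\xi$ with total displacement $x$, all of whose $X$-letters are $a$ and all of whose $Y$-letters are $b$. Apply (9) to $\theta^d\iota_0\omega$ and expand the inserted stretch by (8). This gives
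$$\Sigma\,e^{c_\xi}=\sum_{s\le0<t}u(s)B^x(s,t)\hat u(t).$$
Here $B^x(s,t)$ is the total weight, in $\iota_0\omega$, of the paths from $\pi_s$ to $x+\pi_t$ whose interior sites avoid all $\pi_{s'}$, $s'\le0$, and all $x+\pi_{t'}$, $t'\ge1$.

First consider the paths with no site in the rectangle $(0,x_1]\times(0,x_2]$. By the second part of Lemma 4, their contribution to $B^x(s,t)$ has mean at most $\bar w$. As in (6), their contribution to the whole sum is bounded in probability as $k\to\infty$.

Every other path has a first site $y$ and a last site $x-z$ in the rectangle, and stays inside it in between. These paths contribute

$$\sum_{y\in\mathbb N^2,\ z\in\mathbb N_0^2}\alpha(y)\,e^{\gamma\|x-y-z\|}G(x-y-z)\,\hat\alpha(z).\tag{13}$$

Here $\alpha(y)$ is the total weight of the pieces up to $y$, including the factors $u(s)$. Similarly $\hat\alpha(z)$ is that of the pieces after $x-z$, including the factors $\hat u(t)$. Neither function depends on $x$, and neither vanishes identically.

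Both functions are a.s. summable. Indeed, by Lemma 4 the pieces starting at a fixed $\pi_s$ have total expected weight at most $\bar w$, since a walk enters $\mathbb N^2$ for the first time at only one site. The same holds in reversed time for the pieces ending at a fixed $x+\pi_t$. The factors $u(s)$ and $\hat u(t)$ are summable at a stretched exponential rate.

Multiply (13) by $\sqrt k\,e^{-\gamma\|x\|}$. Use (12) for $\|y+z\|\le k^{1/4}/2$ and $G\le1$ for the other terms. The product converges to
$$c_0\sum_y\alpha(y)e^{-\gamma\|y\|}\sum_z\hat\alpha(z)e^{-\gamma\|z\|}\in(0,\infty).$$
Consequently, for a finite random variable $\chi$ that does not depend on the sequence $(x_k)$,
$$c_\xi-\gamma\|x_k\|+\tfrac12\log k\to\chi\qquad\text{in probability.}$$

Suppose that all $c_\xi$ lie a.s. in $\delta\mathbb Z$ for some $\delta>0$. Comparing $x_k$ with $x_k+(1,0)$ shows that $\gamma\in\delta\mathbb Z$. Then the distance of $\chi-\frac12\log k$ from $\delta\mathbb Z$ tends to $0$ in probability. This is impossible, because both $0$ and $\delta/2$ are limit points of $\frac12\log k$ modulo $\delta$. □

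PROOF OF PROPOSITION 7. Write $T(\omega,v):=(\theta\omega,v-U_1(\omega))$ and $\Phi^a(\omega,v):=\Phi(\omega,v+a)$. The map $T$ preserves $\mathfrak m$. Each translate of $\mathcal D$ in the variable $v$ is again a fundamental domain for $T$, so
$$\int_{\mathcal D}\Phi^a\,d\mathfrak m=\int_{\mathcal D}\Phi\,d\mathfrak m.$$
Also, for a probability density $f$,
$$\int f\,\Phi^a\,d\mathfrak m=\int_{\mathcal D}\Big(\sum_nf\circ T^n\Big)\Phi^a\,d\mathfrak m.$$
Thus an invariant event of small measure within $\mathcal D$ has small probability under $f\,d\mathfrak m$, uniformly over all its translates.

We may assume $\Phi\geq0$. By the last observation and approximation of $\Phi I_{\mathcal D}$ in $L^1(\mathfrak m)$, it suffices to treat
$$\Phi=\min\Big(C,\sum_n\varphi\circ T^n\Big).$$
Here $\varphi$ is a finite sum of products $\varphi_1(\omega)\varphi_2(v)$ of nonnegative functions, with $\varphi_1$ bounded and depending on finitely many blocks, and $\varphi_2$ Lipschitz with compact support.

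Let $\Psi$ be a weak\* limit point of $\Phi^a$ in $L^\infty(\mathfrak m)$ as $a\to\infty$. It is invariant and $\bar\Psi=\bar\Phi$, so we only have to show that it is constant.

Fix $\xi$ and $k\ge0$, and abbreviate $c_k:=c_\xi(\theta^k\omega)$. For large $a$, only large indices $n$ contribute to $\Phi^a$. For these, $\varphi_1(\theta^{n+d}\iota_k\omega)=\varphi_1(\theta^n\omega)$, while $U_{n+d}(\iota_k\omega)-c_k-U_n(\omega)\to0$. Hence
$$|\Phi^a(\iota_k\omega,v+c_k)-\Phi^a(\omega,v)|\le o(1)\cdot\#\{n:|U_n-v-a|\le C\}.$$
The count on the right is the translate of an invariant function with integral $2C$ over $\mathcal D$. It is therefore bounded in probability under every $f\,d\mathfrak m$, uniformly in $a$. Since $(\omega,v)\mapsto(\iota_k\omega,v+c_k)$ maps $\mathfrak m$ to a measure bounded by a multiple of $\mathfrak m$, we may pass to the limit:

$$\Psi(\iota_k\omega,v+c_k)=\Psi(\omega,v)\qquad\mathfrak m\text{-a.e.}\tag{14}$$

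Give functions of $v$ the norm of $L^1(e^{-|v|}dv)$. By martingale convergence, $\Psi(\omega,\cdot)$ is approximated in mean by its conditional expectation given the blocks up to $\omega_k$. These blocks are common to $\omega$ and $\iota_k\omega$. So $\Psi(\iota_k\omega,\cdot)-\Psi(\omega,\cdot)\to0$ in probability as $k\to\infty$. Since the law of $c_k$ does not depend on $k$, (14) yields
$$\Psi(\omega,\cdot+c_k)-\Psi(\omega,\cdot)\to0\qquad\text{in probability.}$$

Let $c_*$ belong to the support of the law of $c_\xi$. The events $\{|c_k-c_*|<\varepsilon\}$ have a fixed positive probability. Since $\theta$ is mixing, they are asymptotically independent of any given event. Translation is continuous in our norm, so $c_*$ must be a period of $\Psi(\omega,\cdot)$ for almost every $\omega$.

Such periods form a closed group, which is $\mathbb R$ by Lemma 8. Thus $\Psi$ does not depend on $v$. Being invariant, it is then constant by the ergodicity of $\theta$. □

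**4. Examples: gap costs.** In all examples the fields vanish outside $\Lambda$. Adding bounded starting weights along the two lower edges does not change the limit. By the inequality in Theorem 3, their effect on $e^{S_{m,n}}$ is $O(m+n)$ in probability.

4.1. *Linear gap costs.* For $0<\varepsilon<1/2$ consider the recursion
$$F(i,j)=1+\varepsilon F(i-1,j)+\varepsilon F(i,j-1)+(1-2\varepsilon)\,w(X_i,Y_j)F(i-1,j-1).$$
Put
$$\beta(i,j):=\binom{i+j}{i}\varepsilon^{i+j},\qquad\kappa(i+1,j+1):=(1-2\varepsilon)\beta(i,j).$$
Since $\|\beta\|=1/(1-2\varepsilon)$, $\kappa$ is a probability distribution, and $F=\beta*R_\Lambda$ on $\Lambda$. So $\log\max_\Lambda F$ obeys Theorem 2 for every such $\varepsilon$.

4.2. *Affine gap costs.* Let a gap of length $k$ have weight $\delta\varepsilon^{k-1}$, where $\delta>0$ and $0<\varepsilon<1$. Then
$$\kappa(1,1)=\eta,\qquad\kappa(k+1,1)=\kappa(1,k+1)=\eta\,\delta\varepsilon^{k-1},\qquad\eta:=\Big(1+\frac{2\delta}{1-\varepsilon}\Big)^{-1}.$$
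The choice of $\eta$ expresses conservation of probability. One takes $\beta=I_{\{0\}}$ if alignments must end in a pair of letters, and otherwise adds the weights of the terminal gaps. Theorem 2 applies for all $\delta$ and $\varepsilon$. It also covers unequal costs for insertions and deletions, and insertions adjacent to deletions.

4.3. *Inconsistent letter frequencies.* Condition (1) cannot simply be replaced by $\mathbf Ew(X_1,Y_1)=1$. Suppose that $w(a,b)$ depends on $a$ only and has mean $1$. Summing $Z(x,y)$ over $x_2$ then leaves a quantity that depends only on $x_1$, $y_1$ and $X$, and has mean at most $1$. Hence $\mathbf Ee^{S_{m,n}}\le\|\beta\|(m+1)^2$. For $n=m^2$ this gives $S_{m,n}-\log(mn)\to-\infty$ in probability.
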